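\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\GG}{{\cal G}}
\newcommand{\FF}{{\cal F}}
\newcommand{\wcol}{\mathrm{wcol}}

\title{A greedy construction of weak guidance systems\\ in structurally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{weak $r$-guidance system} directs some edges of a graph so that any two vertices at distance at most $r$
can reach the two ends of an edge of a shortest path between them by following the directions along this path.
Dvo\v{r}\'ak proved that such systems exist with bounded outdegree in classes with structurally bounded expansion,
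and with outdegree $O(n^\varepsilon)$ in structurally nowhere-dense classes.  His proof rests on two decomposition
theorems for these classes.  We give a short proof that needs no decomposition and treats both cases at once:
each vertex chooses its outneighbors greedily, and Gaifman locality and weak coloring numbers show that it chooses only a few.
The argument also gives a simple deterministic algorithm.
\end{abstract}

\section{Introduction}

How much does each vertex of a graph need to remember, if any two nearby vertices should be able to find a shortest path between them?
Kowalik and Kurowski~\cite{KowKur} showed that in a planar graph, a bounded number of outgoing edges per vertex is enough.
Dvo\v{r}\'ak and Lahiri~\cite{dvorlah} extended their method to more general sparse graphs, and
Dvo\v{r}\'ak~\cite{dvorak} introduced the following variant, which is meaningful in dense graphs as well.
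In a \emph{partial orientation}, each edge may be directed one way, both ways, or not at all.

\begin{definition}
A partial orientation of a graph $G$ is a \emph{weak $r$-guidance system} if every two distinct vertices at distance at most $r$
are joined by a shortest path $P$ with an edge $e$ such that all the other edges of $P$ are directed towards $e$.
\end{definition}

The graph classes of interest are defined as follows.  An \emph{$a$-shallow minor} of a graph arises from one of its subgraphs
by contracting disjoint subgraphs of radius at most $a$.  A class has \emph{bounded expansion} if for each $a$,
the $a$-shallow minors of its members have bounded average degree, and it is \emph{nowhere-dense} if for each $a$,
they have bounded clique number.  The classes obtained from these by first-order transductions (see Section~\ref{sec-main})
are said to have \emph{structurally bounded expansion} and to be \emph{structurally nowhere-dense}, respectively.
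The main result of~\cite{dvorak} is the following.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-main}
Fix a graph class $\GG$ and an integer $r\ge 1$.
\begin{itemize}
\item When $\GG$ has structurally bounded expansion, its members have weak $r$-guidance systems of maximum outdegree $O(1)$.
\item When $\GG$ is structurally nowhere-dense, its $n$-vertex members have weak $r$-guidance systems of maximum outdegree
$O(n^\varepsilon)$, for every $\varepsilon>0$.
\end{itemize}
The implied constants depend only on $\GG$, $r$, and $\varepsilon$.
\end{theorem}

The only earlier proof we know of is the one in~\cite{dvorak}.  It first handles graphs of bounded shrub-depth by a case analysis
in their tree models, and then covers $G$ by a few such graphs.  Most of the difficulty lies in the existence of these covers.
For structurally bounded expansion, Gajarsk\'y et al.~\cite{sbe} obtained them through quantifier elimination.
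For structurally nowhere-dense classes, Dreier et al.~\cite{treelike} obtained them from quasi-bushes, whose construction
uses the Splitter game and a theorem on logical closures in monadically NIP classes.

We prove Theorem~\ref{thm-main} directly.  We quote only three textbook facts: Gaifman's locality theorem,
the bounds on weak coloring numbers, and the fact that replacing vertices by small cliques preserves sparsity.
The idea is as follows.  Let $z$ be an internal vertex of a shortest path between $u$ and $v$ in $G$.
In the sparse graph that $G$ comes from, one of the ends, say $u$, has a small set of its own that blocks all short paths from $z$ to $v$.
We make $u$ responsible for this pair, and $u$ remembers $z$ unless it already remembers a vertex that serves the same purpose.
If $u$ remembered too many vertices, then by locality two of them would be interchangeable, and the later one would not have been needed.

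Several ingredients are borrowed.  Scattering a long sequence and then exchanging two of its terms is how stability of
nowhere-dense classes is proved by Podewski and Ziegler~\cite{podzie} and by Pilipczuk, Siebertz, and Toru\'nczyk~\cite{numtypes}.
Greedy procedures whose runs form semi-ladders were studied by Fabia\'nski et al.~\cite{progressive}.
Weakly reachable sets were used as local separators in the study of transductions in~\cite{lacon,treelike}.

The paper has the following structure.
\begin{itemize}
\item Section~\ref{sec-basic} collects the graph-theoretic tools.
\item Section~\ref{sec-main} contains the proof of Theorem~\ref{thm-main}.
\item Section~\ref{sec-algo} shows how to find the guidance system deterministically, given only $G$ and $r$.
\end{itemize}

\section{Basic properties of short paths}\label{sec-basic}

We write $d_G(x,y)$ for the distance in $G$, and we take it to be infinite if $x$ or $y$ is not a vertex of $G$.
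When $G$ and $r$ are fixed, $I(u,v)$ denotes the set of internal vertices of all shortest paths between $u$ and $v$ in $G$ if $d_G(u,v)\le r$,
and the empty set otherwise.  It is convenient to let the vertices remember such internal vertices rather than edges
(compare the condition ($\star$) in~\cite{dvorak}).

\begin{observation}\label{obs-lists}
Suppose each vertex $u$ of $G$ has a list $L(u)$ of at most $c$ vertices, and $L(u)\cup L(v)$ intersects $I(u,v)$ whenever $I(u,v)\neq\emptyset$.
Then $G$ has a weak $r$-guidance system of maximum outdegree at most $c$.
\end{observation}
\begin{proof}
For each $u$ and each $z\in L(u)$ with $0<d_G(u,z)<\infty$, direct the first edge of one shortest path from $u$ to $z$ away from $u$.
We find the required path between $u$ and $v$ by induction on $d_G(u,v)$.  For adjacent vertices, take the edge $uv$.
Otherwise, by symmetry there is $z\in L(u)\cap I(u,v)$.  The edge $(u,u')$ chosen for $z$ satisfies $d_G(u',v)=d_G(u,v)-1$,
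and we prepend it to the path between $u'$ and $v$.
\end{proof}

Given a linear ordering of the vertices of a graph $F$, a vertex $x$ is \emph{weakly $a$-reachable} from $u$ if $x$ is the smallest
vertex of some path of length at most $a$ from $u$ to $x$.  The \emph{weak coloring number} $\wcol_a(F)$ is the least $w$ such that
in some ordering, at most $w$ vertices are weakly $a$-reachable from each vertex.

\begin{theorem}[Zhu~\cite{zhu}, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{nd,nesbook}]\label{thm-wcol}
Fix a class $\FF$ and a positive integer $a$, and let $F$ range over $\FF$.  If $\FF$ has bounded expansion, then $\wcol_a(F)=O(1)$.
If $\FF$ is nowhere-dense, then $\wcol_a(F)=O(|V(F)|^\varepsilon)$ for every $\varepsilon>0$.
\end{theorem}

Next, we need uniform quasi-wideness with polynomial bounds.  This is due to Kreutzer, Rabinovich, and Siebertz~\cite{krs};
see also~\cite{numtypes}.  We include a short proof to show that no hard step is concealed in it.

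\begin{lemma}\label{lemma-wide}
For all positive integers $a$ and $t$, there exists $d$ with the following property.
Suppose $K_t$ is not an $a$-shallow minor of $F$, $m\ge 2$ is an integer, and $A\subseteq V(F)$ has size at least $m^d$.
Then for some $X\subseteq V(F)$ with $|X|<t$, the set $A\setminus X$ contains $m$ vertices pairwise at distance greater than $a$ in $F-X$.
\end{lemma}
\begin{proof}
We show that $d=(a+1)^t$ works for $m\ge 2at^3$; the lemma follows by applying this to a fixed power of $m$.
Suppose the conclusion fails.  Let $m_i=m^{(a+1)^{t-i}}$ and $A_0=A$.  For $i=1,\ldots,t$, we find a vertex $h_i$,
a set $A_i\subseteq A_{i-1}\setminus\{h_i\}$ of size $m_i$, and paths $P_{i,x}$ of length at most $a$ from $h_i$ to the vertices $x\in A_i$.
These paths lie in $F_i=F-\{h_1,\ldots,h_{i-1}\}$ and pairwise share only $h_i$.

To this end, take a maximal subset of $A_{i-1}$ with pairwise distances in $F_i$ greater than $a$.  It has fewer than $m\le m_i$ elements,
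so one of them is within distance $a$ of more than $m_{i-1}/m_i=m_i^a$ vertices of $A_{i-1}$.
A tree of shortest paths to these vertices has depth at most $a$ and all leaves in $A_{i-1}$.
Since $\sum_{j=0}^a(m_i-1)^j\le m_i^a$, some vertex $h_i$ of this tree has at least $m_i$ children, and we follow $m_i$ of them down to leaves.

For each of the $m$ vertices $x\in A_t$, let $Y_x=\bigcup_{i=1}^t V(P_{i,x}-h_i)$.  We have $|Y_x|\le at$, and each vertex lies in at most $t$ of these sets.
Hence, at most $t^2$ of the sets contain one of $h_1,\ldots,h_t$, and each set intersects at most $at^2$ of them, itself included.
As $m\ge t^2+at^3$, we can greedily select disjoint sets $Y_{x_1},\ldots,Y_{x_t}$ avoiding $h_1,\ldots,h_t$.
Each of them contains a neighbor of every $h_i$.  Contracting the sets $Y_{x_i}\cup\{h_i\}$, which have radius at most $a$,
gives $K_t$, a contradiction.
\end{proof}

Finally, the bound in Theorem~\ref{thm-main} refers to the size of $G$, while the sparse graph that $G$ comes from may be much larger.
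We shrink it using the usual branching argument for representative families, see Monien~\cite{monien}.

\begin{observation}\label{obs-shrink}
For all $x$ and $y$ and all integers $\rho,j\ge 0$, every graph $H$ has a subgraph $F_{xy}$ with fewer than $(\rho+2)^{j+1}$ vertices such that
for every set $X$ of size at most $j$, $d_{H-X}(x,y)\le\rho$ implies $d_{F_{xy}-X}(x,y)\le\rho$.
\end{observation}
\begin{proof}
We use induction on $j$.  If $d_H(x,y)>\rho$, take the null graph.  Otherwise, take a shortest path $P$ from $x$ to $y$, and if $j>0$,
add the subgraph obtained for $H-h$ and $j-1$ for each $h\in V(P)$.  This uses at most $(\rho+1)(\rho+2)^j$ vertices.
Either $X$ misses $P$, or it contains some $h\in V(P)$ and the induction hypothesis applies to $X\setminus\{h\}$.
\end{proof}

\section{Weak guidance systems in transductions of sparse graphs}\label{sec-main}

A \emph{transduction} is specified by integers $k$ and $s$ and first-order formulas $\omega(x)$ and $\eta(x,y)$.
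It acts on a graph $G'$ in two steps.
\begin{itemize}
\item Form a structure $\mathbb{A}$ from $k$ disjoint copies of $G'$, with the adjacency relation $E$, the relation $M$ that links
the copies of the same vertex, and $s$ arbitrarily chosen unary predicates.
\item Output the graph whose vertices are the elements satisfying $\omega$ in $\mathbb{A}$ and whose edges are the pairs of them satisfying $\eta$
(which we assume to be symmetric).
\end{itemize}
A class is structurally nowhere-dense (has structurally bounded expansion) if a single transduction can produce all its members
from the graphs of a nowhere-dense class (a class with bounded expansion).

In the \emph{Gaifman graph} of a structure, two distinct elements are adjacent if some binary relation links them.
We use the locality theorem in the following standard form; see also~\cite[Fact 20]{forking}.

\begin{theorem}[Gaifman~\cite{gaifman}]\label{thm-gaifman}
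For every $q$, there exists $\rho\ge 1$ such that for every finite signature of unary and binary symbols, there exists $p$ with the following property.
The elements of any structure over this signature can be colored by $p$ colors so that for each formula $\varphi(x,y)$ of quantifier rank at most $q$,
the validity of $\varphi$ on a pair at distance greater than $\rho$ in the Gaifman graph is determined by the colors of its two elements.
\end{theorem}

Indeed, in a fixed structure, Gaifman's normal form turns $\varphi$ into a first-order property of the $7^q$-neighborhood of $\{x,y\}$.
Beyond distance $\rho=2\cdot 7^q+1$, this is the disjoint union of the neighborhoods of $x$ and $y$.  Thus, it suffices to color each element by
the type of its neighborhood, of a large enough fixed quantifier rank.  It is important that $\rho$ does not depend on the signature.

The next lemma is the only place where logic enters the proof.

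\begin{lemma}\label{lemma-local}
Let $\GG$ be structurally nowhere-dense and let $r\ge 1$.  There exist a nowhere-dense class $\FF$ and positive integers $\rho$, $t$, and $p$
such that no graph in $\FF$ has $K_t$ as a $2\rho$-shallow minor, and for each $n$-vertex graph $G\in\GG$, some $F\in\FF$ satisfies
$V(G)\subseteq V(F)$, $|V(F)|\le pn^2$, and the following condition.
\begin{itemize}
\item[$(\dag)$] For each $X\subseteq V(F)$ with $|X|<t$, we can color $V(G)$ by $p$ colors as follows.
If $z,z'\in V(G)\setminus X$ have the same color, $v\in V(G)$ is at distance greater than $\rho$ from both of them in $F-X$,
and $d_G(z,v)\le r$, then $d_G(z',v)=d_G(z,v)$.
\end{itemize}
If $\GG$ has structurally bounded expansion, then $\FF$ can be chosen to have bounded expansion.
\end{lemma}
\begin{proof}
For $G\in\GG$, let $G'$ and $\mathbb{A}$ be as in the definition of a transduction, and let $H$ be the Gaifman graph of $\mathbb{A}$.
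Let $\FF$ consist of all subgraphs of these graphs $H$.  Each $H$ is a subgraph of the lexicographic product of $G'$ with $K_k$,
and this product preserves both nowhere-density and bounded expansion~\cite[Proposition 4.6]{nesbook}.  Hence, $\FF$ is as sparse as required.

For $\ell\le r$, the statement $d_G(x,y)=\ell$ is expressed in $\mathbb{A}$ by a formula $\delta_\ell(x,y)$ built from $\omega$ and $\eta$.
Let $q$ bound the quantifier ranks of these formulas, take $\rho$ from Theorem~\ref{thm-gaifman}, and choose $t$ using the nowhere-density of $\FF$.
Let $p$ be at least $(\rho+2)^t$ and at least the number of colors in Theorem~\ref{thm-gaifman} for the signature of $\mathbb{A}$
extended by $3t$ unary symbols.

We first verify $(\dag)$ with $H$ in place of $F$.  Given $X$, remove from $E$ and $M$ all pairs containing an element of $X$.
For each $x\in X$, add three unary predicates, marking $x$, the elements that were $E$-related to $x$, and the elements that were $M$-related to $x$.
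The original relations $E$ and $M$ are definable without quantifiers in the new structure, so each $\delta_\ell$ can be rewritten without increasing its rank.
The new Gaifman graph is $H-X$ together with isolated vertices, and Theorem~\ref{thm-gaifman} gives the coloring.

Now let $F$ be the union of the subgraphs $F_{xy}$ from Observation~\ref{obs-shrink} with $j=t-1$, over all $x,y\in V(G)$, including $x=y$.
Then $V(G)\subseteq V(F)$ and $|V(F)|\le pn^2$.  If $|X|<t$, then vertices of $G$ at distance greater than $\rho$ in $F-X$ are also at distance
greater than $\rho$ in $H-X$, and thus $(\dag)$ holds for $F$.
\end{proof}

We now come to the main step.  In the following lemma, $(z,v)\in R_u$ should be read as
``$u$ is responsible for reaching $v$, and may use $z$ to do so''.

\begin{lemma}\label{lemma-key}
Let $\GG$ be structurally nowhere-dense and let $r\ge 1$.  For every $n$-vertex graph $G\in\GG$, there exist a positive integer $K$ and sets
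$R_u\subseteq\{(z,v):z\in I(u,v)\}$ for $u\in V(G)$ such that
\begin{itemize}
\item[(a)] if $z\in I(u,v)$, then $(z,v)\in R_u$ or $(z,u)\in R_v$, and
\item[(b)] if $(z_1,v_1),\ldots,(z_N,v_N)\in R_u$ and $z_i\notin I(u,v_j)$ for all $i<j$, then $N\le K$.
\end{itemize}
Moreover, $K=O(n^\varepsilon)$ for every $\varepsilon>0$, and $K=O(1)$ if $\GG$ has structurally bounded expansion.
\end{lemma}
\begin{proof}
Take $\rho$, $t$, $p$, and $F$ from Lemma~\ref{lemma-local}, and $d$ from Lemma~\ref{lemma-wide} for $a=2\rho$.  Let
$$w=\wcol_{2\rho}(F),\qquad m=w+2pr+1,\qquad K=m^d.$$
Since $|V(F)|\le pn^2$, the bounds on $K$ follow from Theorem~\ref{thm-wcol}, applied with the exponent $\varepsilon/(2d)$ in the nowhere-dense case.
Fix an ordering of $V(F)$ attaining $w$, and let $W(u)$ be the set of vertices weakly $2\rho$-reachable from $u$.
For $z\in I(u,v)$, we put $(z,v)$ in $R_u$ if $W(u)$ intersects every path of length at most $\rho$ between $z$ and $v$ in $F$.

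If (a) failed, then $F$ would contain a path from $z$ to $v$ missing $W(u)$ and a path from $z$ to $u$ missing $W(v)$,
both of length at most $\rho$.  However, the smallest vertex of their union is weakly $2\rho$-reachable from both $u$ and $v$,
and it lies on one of the two paths.

For (b), suppose that $N>K$.  The vertices $z_1,\ldots,z_N$ are distinct, as $z_j\in I(u,v_j)$.
Lemma~\ref{lemma-wide} gives a set $X$ with $|X|<t$ and $m$ indices $i$ such that $z_i\notin X$ and the balls $B_i$ of radius $\rho$ around $z_i$ in $F-X$
are pairwise disjoint.  Discard the at most $w$ indices whose balls intersect $W(u)$.
Among the at least $2pr+1$ remaining ones, there are three for which the vertices $z_i$ have the same color in $(\dag)$ and the same distance from $u$ in $G$.

Let $j$ be the largest of these three indices.  Since $(z_j,v_j)\in R_u$ and $B_j$ misses $W(u)$, we have $v_j\notin B_j$.
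Since the balls are disjoint, one of the other two indices $i$ satisfies $v_j\notin B_i$.
By $(\dag)$, we get $d_G(z_i,v_j)=d_G(z_j,v_j)$.  Thus, $z_i$ has the same distances from $u$ and $v_j$ in $G$ as $z_j$ does, and so $z_i\in I(u,v_j)$.
This is a contradiction, as $i<j$.
\end{proof}

The theorem now follows by a greedy choice.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For each $u\in V(G)$, start with $L(u)=\emptyset$.  As long as some $(z,v)\in R_u$ satisfies $L(u)\cap I(u,v)=\emptyset$, add $z$ to $L(u)$.
By Lemma~\ref{lemma-key}(b), this stops with $|L(u)|\le K$.  By Lemma~\ref{lemma-key}(a), every non-empty set $I(u,v)$ then intersects $L(u)$ or $L(v)$.
Observation~\ref{obs-lists} gives a weak $r$-guidance system of maximum outdegree at most $K$.
\end{proof}

\section{Algorithmic aspects}\label{sec-algo}

The sets $R_u$ depend on the graph $F$, which is not part of the input.  Dvo\v{r}\'ak~\cite{dvorak} overcame the analogous problem with covers
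by a randomized algorithm, combining linear programming with hitting sets in systems of bounded VC-dimension.
For structurally bounded expansion, one can now also compute a sparse graph in which $G$ is interpreted,
as shown by Dreier, Gajarsk\'y, and Pilipczuk~\cite{reversal}.

Neither method is needed here.  Not knowing which end is responsible, we update both, and we erase any list that becomes too long.
This resembles the resets that Brodal and Fagerberg~\cite{brofag} use to maintain orientations of small outdegree.

\begin{theorem}
There is a deterministic polynomial-time algorithm that, given a graph $G$ and an integer $r\ge 1$, returns a weak $r$-guidance system of $G$.
On every class as in Theorem~\ref{thm-main}, its output satisfies the outdegree bounds stated there.
\end{theorem}
\begin{proof}
Let $n=|V(G)|$ and compute all sets $I(u,v)$.  For a positive integer $b$, start with empty lists and repeat the following step while possible.
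\begin{itemize}
\item Choose $u$ and $v$ such that $I(u,v)$ is non-empty and disjoint from $L(u)\cup L(v)$.  Add one vertex $z\in I(u,v)$ to both $L(u)$ and $L(v)$.
Then erase every list of size $3b$.
\end{itemize}
Suppose Lemma~\ref{lemma-key} applies to $G$ and $b\ge K$, and consider the first $S$ steps.
They cause at most $2S/(3b)$ erasures, which divide the histories of the lists into at most $n+2S/(3b)$ phases in total.
Charge a step to the current phase of $u$ if $(z,v)\in R_u$.  Otherwise $(z,u)\in R_v$ by (a), and we charge it to the current phase of $v$.
The steps charged to one phase form a sequence as in (b), so there are at most $b$ of them.
Therefore, $S\le bn+2S/3$, that is, $S\le 3bn$.

We run the procedure for $b=1,2,4,\ldots$, abandoning a run if it exceeds $3bn$ steps.
On any graph, the run succeeds once $3b>n$, since then no list is erased.  Hence, the total time is polynomial.
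When Lemma~\ref{lemma-key} applies, the first successful run has $b<2K$, and so its lists have size less than $6K$.
We finish by the construction from Observation~\ref{obs-lists}.
\end{proof}

\section{Conclusions}

Both parts of Theorem~\ref{thm-main}, and their algorithmic versions, come from a single bound:
the outdegree is at most polynomial in one weak coloring number of a subgraph of the underlying sparse graph.
Our algorithm inspects all pairs of vertices, and we have not tried to optimize it.

\begin{problem}
For a fixed $r$ and a fixed class with structurally bounded expansion, can a weak $r$-guidance system of bounded maximum outdegree
be found in time almost linear in $|V(G)|+|E(G)|$?
\end{problem}

\end{document}
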